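\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Data}{X^{(n)}}
\newcommand{\hga}{\hat\gamma_n}
\newcommand{\Kn}{\mathcal{K}_n}

\begin{document}
\title{A short proof of posterior concentration for empirical Bayes
procedures, with an example on the role of the parameter transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the general theorem of
\citet{DRRS14} on posterior concentration under data-dependent priors. We
bound the true density by a multiple of the marginal likelihood, plus a
remainder that is common to all nearby hyperparameters. The denominator of
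the posterior then cancels. No event on which it is large has to be found,
and no global test has to be built. The 2014 statement needs a correction:
we construct an i.i.d.\ model that satisfies all its assumptions and has an
inconsistent empirical Bayes posterior. Under those assumptions alone, we
prove concentration at an explicit radius, which the example attains. This
radius has the announced order under a displacement condition of the kind
used in later work, which holds for the Dirichlet process mixtures that
motivated the theorem.
\end{abstract}

{\bf Short title} A short proof of empirical Bayes concentration.

\section{Introduction}\label{intro}

A prior distribution is usually taken from a family $\pi(\cdot\mid\gamma)$,
$\gamma\in\Gamma$, and in practice the hyperparameter $\gamma$ is often
replaced by a statistic $\hga$. The resulting empirical Bayes posterior
$\pi(\cdot\mid\Data,\hga)$ uses the observations twice. This complicates its
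frequentist study. The method of \citet{GGV00} and \citet{GV07} exchanges an
expectation over the data with an integral over the prior, and the exchange
is not available when the prior depends on the data.

\citet{PRS14} deal with this difficulty, for consistency, through maps
$\psi_{\gamma,\gamma'}$ that carry $\pi(\cdot\mid\gamma)$ to
$\pi(\cdot\mid\gamma')$. With the same device, Theorem~1 of \citet{DRRS14}
addresses rates of concentration for an arbitrary statistic $\hga$. An adapted
version is applied to conditional densities by \citet{Sc15}. For the maximum
marginal likelihood estimator, \citet{RS17} shorten the treatment of the
denominator and \citet{ZG20} give a variational argument. Both use the fact
that $\hga$ is a maximizer. For an arbitrary $\hga$, the only proof we know
follows the scheme of \citet{DRRS14}. It assembles a global test, shows that
the denominator is uniformly large outside an event of small probability, and
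bounds the numerator where the test accepts and that event does not occur.

Our aim is to replace this scheme by one pointwise inequality,
\eqref{dom} below, and the subadditivity of the minimum. We keep the
transformations, the likelihood envelopes and the covering of the
hyperparameters of \citet{DRRS14}. The other two ingredients have antecedents
for priors that do not depend on the data. Comparing the true distribution
with a multiple of a prior predictive distribution is the idea of remote
contiguity \citep{Kl16}; see also the change of measure in Lemma~8 of
\citet{Han17}. The integral of the minimum of two densities is the testing
affinity of \citet{LC86}, and summing a subadditive functional over the cells
of a partition recalls the use of square roots by \citet{Wa04}. What makes
these ideas effective here is that a single remainder serves a whole ball of
hyperparameters, so that $\hga$ can be substituted before any expectation is
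taken.

\emph{Theorem~1 of \citet{DRRS14} is false as printed.} The change of
variables at the start of its proof is applied to the likelihood but not to
the set whose posterior probability is sought, and its assumptions do not
prevent $\psi_{\gamma,\gamma'}$ from sending points near the truth far away.
Later work controls this displacement: see condition (C3) of \citet{RS17} and
the proof of Theorem~2.1 of \citet{Sc15}.\footnote{The journal version is
\citet{DRRS18}. As we recall it, its statement assumes \eqref{move} below and
allows free constants and sieves that depend on $\gamma$. Our theorem
accommodates these features and we claim no credit for them. We have not
checked the journal wording, and our counterexample concerns only the 2014
text.} We show that such a control cannot be omitted.

In Section~\ref{sec:gene}, we state and prove the theorem.
Section~\ref{sec:psi} examines the displacement for Dirichlet process mixtures
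and presents the counterexample. Its verification, on which the theorem does
not depend, is deferred to Section~\ref{sec:proofs}.

\paragraph{Notations and setting.}
The observation $\Data$ has density $p_\theta$, $\theta\in\Theta$, with
respect to a $\sigma$-finite measure $\mu$; their dependence on $n$ is
implicit. The true parameter is $\theta_0$, and $p_0$, $\P_0$, $\E_0$ are the
corresponding density, law and expectation. The set $\Gamma$ lies in a
Euclidean space. We write $\pi_\gamma=\pi(\cdot\mid\gamma)$, and
$m_\gamma=\int p_\theta\dd\pi_\gamma(\theta)<\infty$ for the marginal
likelihood. Bayes' formula reads
\begin{equation}\label{bayes}
m_\gamma(x)\,\pi(A\mid x,\gamma)=\int_A p_\theta(x)\dd\pi_\gamma(\theta),
\end{equation}
whatever probability measure is taken as the posterior when $m_\gamma(x)=0$.
Let $d$ and $e_n$ be semi-metrics on $\Theta$. Given $\epsilon_n>0$, put
$t_n=n\epsilon_n^2$ and
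\[
U_\epsilon=\{\theta:\,d(\theta_0,\theta)\le\epsilon\},\qquad
S_{n,j}=U_{(j+1)\epsilon_n}\setminus U_{j\epsilon_n}.
\]
A test is a statistic with values in $[0,1]$, and $a\wedge b=\min(a,b)$. The
least number of $e_n$-balls of radius $\epsilon$ that cover $F$ is
$D(\epsilon,F,e_n)$.

We adopt two conventions that are implicit in the proof of \citet{DRRS14}.
The centres of a covering lie in the set being covered, so that the
assumptions apply to them. All sets and functions that appear, including the
envelopes below, are measurable, jointly in $(\theta,x)$ where relevant.

\section{General result on the concentration of empirical Bayes posteriors}
\label{sec:gene}

Let $\hga$ be a statistic and $\Kn\subset\Gamma$ a set such that
\begin{equation}\label{Kn}
\P_0(\hga\notin\Kn)=o(1).
\end{equation}
For $u_n>0$, let
$\Gamma_n(\gamma)=\{\gamma'\in\Gamma:\,\|\gamma'-\gamma\|\le u_n\}$, and let
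$N_n$ be the number of these balls needed to cover $\Kn$. For
$\gamma,\gamma'\in\Gamma$, let $\psi_{\gamma,\gamma'}:\Theta\to\Theta$ be a map
under which the image of $\pi_\gamma$ is $\pi_{\gamma'}$. The lower and upper
envelopes of the transformed likelihood are
\[
\underline q_\gamma^\theta
=\inf_{\gamma'\in\Gamma_n(\gamma)}p_{\psi_{\gamma,\gamma'}(\theta)},
\qquad
q_\gamma^\theta
=\sup_{\gamma'\in\Gamma_n(\gamma)}p_{\psi_{\gamma,\gamma'}(\theta)}.
\]
The assumptions involve constants $C,K,\zeta,J_0>0$ and sets
$\tilde B_n,\Theta_n\subset\Theta$ with $\pi_\gamma(\tilde B_n)>0$ for
$\gamma\in\Kn$. These sets and the tests below may depend on $\gamma$.

\medskip
\noindent{\bf [A1]} We have $\log N_n=O(t_n)$ and
\begin{equation}\label{KL}
\delta_n:=\sup_{\gamma\in\Kn}\sup_{\theta\in\tilde B_n}
\P_0\big(\underline q_\gamma^\theta<e^{-Ct_n}p_0\big)=o(N_n^{-1}).
\end{equation}

\noindent{\bf [A2]} We have
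\begin{equation}\label{sieve}
\eta_n:=\sup_{\gamma\in\Kn}\frac1{\pi_\gamma(\tilde B_n)}
\int_{\Theta_n^c}\int q_\gamma^\theta\dd\mu\dd\pi_\gamma(\theta)
=o(N_n^{-1}e^{-Ct_n}).
\end{equation}
In addition, for every $\gamma\in\Kn$ and every integer $j\ge J_0$:
\begin{itemize}
\item the prior mass satisfies
\begin{equation}\label{mass}
\pi_\gamma(S_{n,j}\cap\Theta_n)\le e^{Kj^2t_n/2}\,\pi_\gamma(\tilde B_n);
\end{equation}
\item whenever $\theta\in\Theta_n$ and $0<\epsilon<d(\theta_0,\theta)$, some
test $\phi$ satisfies
\begin{equation}\label{test}
\E_0[\phi]\le e^{-Kn\epsilon^2},\qquad
\sup_{\theta':\,e_n(\theta',\theta)\le\zeta\epsilon}
\int(1-\phi)\,q_\gamma^{\theta'}\dd\mu\le e^{-Kn\epsilon^2};
\end{equation}
\item the entropy satisfies
\begin{equation}\label{entropy}
\log D(\zeta j\epsilon_n,\,S_{n,j}\cap\Theta_n,\,e_n)\le K(j+1)^2t_n/2.
\end{equation}
\end{itemize}

The \emph{original assumptions}, those of \citet{DRRS14}, are the case $C=1$,
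with sets and tests independent of $\gamma$, together with requirements that
we shall not use. These are $\epsilon_n\to0$,
$\eta_n=o(N_n^{-1}e^{-2t_n})$, $N_n=o(t_n^{k/2})$ for a fixed $k\geq1$, and the
inclusion of $\tilde B_n$ in a Kullback--Leibler neighborhood of $\theta_0$.
Their entropy bound is written for $S_{n,j}$ and used in the form
\eqref{entropy}.

The radius of concentration is the distance to which the transformations can
carry $\Theta_n\cap U_{J\epsilon_n}$. With $\sup\emptyset=0$, it is
\[
R_n(J)=\sup\big\{d(\theta_0,\psi_{\gamma,\gamma'}(\theta)):\
\gamma\in\Kn,\ \gamma'\in\Gamma_n(\gamma),\
\theta\in\Theta_n\cap U_{J\epsilon_n}\big\}.
\]

\begin{Th}\label{th}
Assume \eqref{Kn}, [A1], [A2] and $t_n\to\infty$. For every integer
$J\ge\max\{J_0,5,2\sqrt{C/K}\}$,
\begin{equation}\label{bound}
\E_0\big[\pi(U_{R_n(J)}^c\mid\Data,\hga)\big]\le\P_0(\hga\notin\Kn)
+N_n\Big(\delta_n+e^{Ct_n}\eta_n+2\sum_{j\ge J}e^{-Kj^2t_n/4}\Big),
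\end{equation}
and the right-hand side tends to $0$ if $J$ is large enough. In particular, if
\begin{equation}\label{stable}
R_n(J)=O(\epsilon_n)\quad\text{for each fixed }J,
\end{equation}
then $\E_0[\pi(U_{J_1\epsilon_n}^c\mid\Data,\hga)]=o(1)$ for every
sufficiently large constant $J_1$.
\end{Th}

The last conclusion is the one announced by \citet{DRRS14}. By the triangle
inequality, \eqref{stable} holds, with $R_n(J)\le(J+M)\epsilon_n$, if
\begin{equation}\label{move}
d(\theta,\psi_{\gamma,\gamma'}(\theta))\le M\epsilon_n
\quad\text{for all }\gamma\in\Kn,\ \gamma'\in\Gamma_n(\gamma),\
\theta\in\Theta_n.
\end{equation}
Proposition~\ref{prop} below shows that \eqref{stable} cannot be removed and
that, without it, $R_n(J)$ cannot in general be reduced.

The idea is to regard \eqref{KL} as an upper bound on $p_0$ in terms of the
marginal likelihood. When this bound is multiplied by a posterior probability,
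\eqref{bayes} leaves an expression that is linear in the prior.

\begin{proof}[Proof of Theorem~\ref{th}]
Fix $\gamma\in\Kn$ and put $\lambda=e^{Ct_n}/\pi_\gamma(\tilde B_n)$. For all
$\theta$ and all $\gamma'\in\Gamma_n(\gamma)$, at every point of the sample
space,
\[
p_0\le p_0\,\ind\{\underline q_\gamma^\theta<e^{-Ct_n}p_0\}
+e^{Ct_n}p_{\psi_{\gamma,\gamma'}(\theta)}.
\]
Average over $\theta$ with respect to $\pi_\gamma$ conditioned on
$\tilde B_n$. As
$\int_\Theta p_{\psi_{\gamma,\gamma'}(\theta)}\dd\pi_\gamma(\theta)=m_{\gamma'}$,
we get
\begin{equation}\label{dom}
p_0\le r+\lambda\,m_{\gamma'},
\end{equation}
where $r$ is the average of the first term. It does not depend on $\gamma'$,
and $\int r\dd\mu\le\delta_n$ by \eqref{KL} and Fubini's theorem.

Let $A=U_{R_n(J)}^c$ and $W=(\Theta_n\cap U_{J\epsilon_n})^c$, so that
$\psi_{\gamma,\gamma'}^{-1}(A)\subset W$. For $F\subset\Theta$, put
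\[
g_F=\lambda\int_F q_\gamma^\theta\dd\pi_\gamma(\theta),\qquad
H(F)=\int(p_0\wedge g_F)\dd\mu.
\]
Multiplying \eqref{dom} by $\pi(A\mid\cdot,\gamma')\le1$ and using
\eqref{bayes} gives
\[
p_0\,\pi(A\mid\cdot,\gamma')
\le r+\lambda\int_{\psi_{\gamma,\gamma'}^{-1}(A)}
p_{\psi_{\gamma,\gamma'}(\theta)}\dd\pi_\gamma(\theta)\le r+g_W.
\]
The left-hand side is also at most $p_0$, hence at most $r+(p_0\wedge g_W)$.
This bound is free of $\gamma'$, so we may take $\gamma'=\hga$ and integrate:
\begin{equation}\label{local}
\E_0\big[\pi(A\mid\Data,\hga)\,\ind\{\hga\in\Gamma_n(\gamma)\}\big]
\le\delta_n+H(W).
\end{equation}

The set function $H$ is countably subadditive, because
$a\wedge\sum_ib_i\le\sum_i(a\wedge b_i)$ for nonnegative numbers. The set $W$
is the union of $\Theta_n^c$ and the sets $S_{n,j}\cap\Theta_n$, $j\ge J$. By
\eqref{sieve}, $H(\Theta_n^c)\le e^{Ct_n}\eta_n$. By \eqref{entropy},
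$S_{n,j}\cap\Theta_n$ splits into at most $e^{K(j+1)^2t_n/2}$ disjoint cells
$F$, each contained in a ball to which \eqref{test} applies with
$\epsilon=j\epsilon_n$. If $\phi$ is the test of that ball, then
\begin{equation}\label{cell}
H(F)\le\int\big(\phi\,p_0+(1-\phi)\,g_F\big)\dd\mu
\le e^{-Kj^2t_n}\big(1+\lambda\pi_\gamma(F)\big).
\end{equation}
Summing over the cells and using \eqref{mass},
\[
H(S_{n,j}\cap\Theta_n)
\le e^{-Kj^2t_n}\big(e^{K(j+1)^2t_n/2}+e^{Ct_n+Kj^2t_n/2}\big)
\le2e^{-Kj^2t_n/4},
\]
since $(j+1)^2\le3j^2/2$ and $C\le Kj^2/4$ for $j\ge J$.

Adding \eqref{local} over the $N_n$ centres of a covering of $\Kn$ now gives
\eqref{bound}. The series there is $O(e^{-KJ^2t_n/4})$, so the bound tends to
$0$ once $KJ^2/4>\limsup_n(\log N_n)/t_n$. For such a $J$, \eqref{stable} gives
$U_{J_1\epsilon_n}^c\subset A$ when $J_1$ and $n$ are large.
\end{proof}

\begin{remark}
The variant in Remark~1 of \citet{DRRS14} replaces \eqref{test} and
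\eqref{entropy} by one test $\phi$ with $\E_0[\phi]=o(N_n^{-1})$ and
$\int(1-\phi)q_\gamma^\theta\dd\mu\le e^{-Kj^2t_n}$ for $\theta\in S_{n,j}$,
$j\ge J$. It follows from \eqref{local} as well. The first inequality of
\eqref{cell}, applied to $F=W\cap\Theta_n$, gives
$H(F)\le\E_0[\phi]+\sum_{j\ge J}e^{-Kj^2t_n/4}$.
\end{remark}

\section{Role of the parameter transformation}\label{sec:psi}

In this section, we check \eqref{stable} for the two families of priors
studied by \citet{DRRS14}, with their choices of transformation, mesh and
sieve. We then show what can happen when it fails.

\subsection{Dirichlet process mixtures}

In both cases $d$ is the $\mathbb L_1$-distance, and $\psi_{\gamma,\gamma'}$
moves the atoms of the mixing distribution without changing their weights.

For Gaussian mixtures and a $\beta$-smooth density, $\gamma=(c,s^2)$ consists
of the mean and variance of the base measure, and $c$ and $1/s$ are bounded on
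$\Kn$. An atom $z$ is sent to $c'+(s'/s)(z-c)$. On the sieve, the bandwidth
$\sigma$ is at least $\epsilon_n^{1/\beta}\ge1/n$, and the atoms outside
$[-\sqrt n,\sqrt n]$ have total weight at most $\epsilon_n$. The other atoms
move by $O(u_n\sqrt n)$. Shifting a Gaussian kernel by $h$ changes it by at
most $|h|/\sigma$ in $\mathbb L_1$. The mixture therefore moves by at most
$2\epsilon_n+O(u_nn^{3/2})$. Since $u_n\le n^{-2}$, this gives \eqref{move}.

For monotone intensities, the kernels are the uniform densities on $(0,z)$,
and $\gamma$ ranges over a compact subset of $(0,\infty)$. The transformation
multiplies each $z$ by a factor between $1$ and $\gamma/\gamma'$, so each
kernel moves by $O(u_n)$ in $\mathbb L_1$. The total mass of the intensity is
unchanged and is bounded on $U_{J\epsilon_n}$. Hence
$R_n(J)\le J\epsilon_n+O(u_n)$. Since $u_n=1/(n\log n)$, this gives
\eqref{stable}.

\subsection{An inconsistent empirical Bayes posterior}\label{sec:example}

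\begin{Prop}\label{prop}
There are an identifiable i.i.d.\ model, with $d=e_n$ the
$\mathbb L_1$-distance, a parameter $\theta_0$, priors $\pi_\gamma$ and maps
$\psi_{\gamma,\gamma'}$ that do not depend on $n$, and statistics $\hga$, with
the following properties. For any $\epsilon_n\to0$ with
$n\epsilon_n^2\to\infty$, condition \eqref{Kn} and the original assumptions
hold. For each $J\ge1$, $R_n(J)=1$ when $n$ is large. Finally,
\[
\E_0\big[\pi(\theta:\,d(\theta_0,\theta)=1\mid\Data,\hga)\big]\to1.
\]
\end{Prop}

Like the counterexample of \citet{BSW99}, the construction uses densities with
values $0$ and $2$ that fit the sample by chance. Here it is the
hyperparameter that selects one of them.

\paragraph{The model.}
One observation is a pair $(Y,Z)$, where $Y=(Y(1),Y(2),\ldots)$ is a sequence
of bits and $Z$ is a bit. Let $\Theta=[0,1]\times\{0,1,2,\ldots\}$. Under
$\theta=(s,a)$ all the bits are independent, $Z$ is Bernoulli$(s)$, and the
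bits of $Y$ are fair, except that $Y(a)=1$ if $a\ge1$. With respect to the
product of the fair-coin measure and the counting measure, the density is
\[
f_a(y)\,s^z(1-s)^{1-z},\qquad f_0=1,\qquad f_a(y)=2y(a)\quad(a\ge1).
\]
Take $\theta_0=(0,0)$. For $s\le1/2$ and $a\ge1$,
\begin{equation}\label{dist}
d(\theta_0,(s,0))=2s,\qquad
d(\theta_0,(s,a))=\tfrac12+\tfrac12(1-2s)+s=1.
\end{equation}

\paragraph{The priors and the transformations.}
Let $\Gamma$ consist of the numbers $\gamma_{l,a}=l+a8^{-l}$, for integers
$l\ge1$ and $1\le a\le l2^l$. Let $I_{l,a}\subset(0,1]$ be the interval
$(a2^{-l},(a+l)2^{-l}]$ reduced modulo $1$. It has Lebesgue measure
$l2^{-l}\le1/2$. For fixed $l$, each point of $(0,1]$ belongs to exactly $l^2$
of these sets. Define
\[
T_{l,a}(v)=\big(2^{-l}v,\ a\,\ind\{v\in I_{l,a}\}\big),\qquad v\in[0,1].
\]
The prior with hyperparameter $\gamma_{l,a}$ is the law of $T_{l,a}(v)$, where
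$v=0$ with probability $1/2$ and $v$ is uniform on $(0,1]$ otherwise. Every
prior thus gives mass $1/2$ to $\theta_0$. The maps
\[
\psi_{\gamma_{l,a},\gamma_{l',a'}}(s,b)=T_{l',a'}(1\wedge2^ls)
\]
carry one prior to the other and fix $\theta_0$.

\paragraph{The statistic.}
Let $\hga=\gamma_{n,\hat a}$, where $\hat a$ is the least
$a\in\{1,\ldots,n2^n\}$ with $Y_1(a)=\cdots=Y_n(a)=1$. If there is no such
index, set $\hat a=1$.

\section{Proof of Proposition~\ref{prop} on the inconsistent empirical Bayes
posterior}\label{sec:proofs}

Take $C=1$, $K=1/5$, $\zeta=4$, $u_n=2^{-n}$ and
\[
\Kn=\{\gamma_{n,a}:\,1\le a\le n2^n\},\qquad
\tilde B_n=\{\theta_0\},\qquad
\Theta_n=[0,2^{-n}]\times\{0\}.
\]
Condition \eqref{Kn} holds because $\hga$ always belongs to $\Kn$.

We begin with [A1]. The set $\Kn$ has diameter at most $n4^{-n}\le u_n$, and
its distance to the rest of $\Gamma$ is at least $3/4>u_n$. Hence
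$\Gamma_n(\gamma)=\Kn$ for $\gamma\in\Kn$, and $N_n=1=o(t_n^{k/2})$. The set
$\tilde B_n$ lies in every Kullback--Leibler neighborhood of $\theta_0$. Since
the transformations fix $\theta_0$, we have $\delta_n=0$.

We turn to [A2]. Fix $\gamma\in\Kn$ and any $\theta=(s,b)\in\Theta$, and put
$v=1\wedge2^ns$. For $\gamma'\in\Kn$, the point $\psi_{\gamma,\gamma'}(\theta)$
is either $(2^{-n}v,0)$, or $(2^{-n}v,a)$ for one of the at most $n^2$ indices
$a$ with $v\in I_{n,a}$. So $q_\gamma^\theta$ is a maximum of at most $n^2+1$
probability densities, and
\begin{equation}\label{total}
\int q_\gamma^\theta\dd\mu\le n^2+1.
\end{equation}
As $\pi_\gamma(\Theta_n^c)/\pi_\gamma(\tilde B_n)=n2^{-n}$ and $t_n=o(n)$, it
follows that
\[
\eta_n\le(n^2+1)\,n2^{-n}=o(e^{-2t_n}).
\]

By \eqref{dist}, $\Theta_n\subset U_{2^{1-n}}$, and $2^{1-n}/\epsilon_n\to0$.
So there is a $J_0\geq1$ such that $S_{n,j}\cap\Theta_n$ is empty for all $n$
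and all $j\ge J_0$. This gives \eqref{mass} and \eqref{entropy}. The entropy
bound also holds for the whole of $S_{n,j}$: its diameter is at most
$2(j+1)\epsilon_n\le\zeta j\epsilon_n$, so one ball covers it.

If $\theta\in\Theta_n$ and $0<\epsilon<d(\theta_0,\theta)$, then
$\epsilon<2^{1-n}$. Take the constant test $\phi=e^{-Kn\epsilon^2}$. We have
$n(n^2+1)4^{1-n}\le5/2$ for all $n\ge1$. By \eqref{total}, for every
$\theta'\in\Theta$ and every $\gamma\in\Kn$,
\[
\int(1-\phi)\,q_\gamma^{\theta'}\dd\mu
\le Kn\epsilon^2(n^2+1)\le\tfrac12\le1-Kn\epsilon^2\le e^{-Kn\epsilon^2}.
\]
This is \eqref{test}, and all the original assumptions are verified.

For large $n$ we have $\Theta_n\subset U_{J\epsilon_n}$. The images of
$\Theta_n$ under the maps $\psi_{\gamma,\gamma'}$, $\gamma,\gamma'\in\Kn$,
consist of points $(s,a)$ with $s\le2^{-n}$, and some of these have $a\ge1$.
Hence $R_n(J)=1$ by \eqref{dist}.

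It remains to study the posterior. Under $\P_0$, all the $Z_i$ vanish almost
surely. The probability that no $a\le n2^n$ satisfies
$Y_1(a)=\cdots=Y_n(a)=1$ is $(1-2^{-n})^{n2^n}\le e^{-n}$. Outside this event,
$\pi_{\hga}$ gives mass $n2^{-n}/2$ to points $(s,\hat a)$ with $s\le2^{-n}$.
These points are at distance $1$ from $\theta_0$ and have likelihood
$2^n(1-s)^n\ge2^n(1-n2^{-n})\ge2^{n-1}$. They therefore contribute at least
$n/4$ to the marginal likelihood. The remaining prior mass is on points
$(s,0)$, whose likelihood is at most $1$. Consequently,
\[
\E_0\big[\pi(\theta:\,d(\theta_0,\theta)=1\mid\Data,\hga)\big]
\ge(1-e^{-n})\,\frac{n}{n+4},
\]
which tends to $1$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem[Barron et~al.(1999)]{BSW99}
Barron, A., Schervish, M.~J. and Wasserman, L. (1999). The consistency of
posterior distributions in nonparametric problems. \emph{Ann. Statist.},
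27, 536--561.

\bibitem[Donnet et~al.(2014)]{DRRS14}
Donnet, S., Rivoirard, V., Rousseau, J. and Scricciolo, C. (2014). Posterior
concentration rates for empirical Bayes procedures, with applications to
Dirichlet Process mixtures. arXiv:1406.4406v1.

\bibitem[Donnet et~al.(2018)]{DRRS18}
Donnet, S., Rivoirard, V., Rousseau, J. and Scricciolo, C. (2018). Posterior
concentration rates for empirical Bayes procedures with applications to
Dirichlet process mixtures. \emph{Bernoulli}, 24, 231--256.

\bibitem[Ghosal et~al.(2000)]{GGV00}
Ghosal, S., Ghosh, J.~K. and van der Vaart, A.~W. (2000). Convergence rates of
posterior distributions. \emph{Ann. Statist.}, 28, 500--531.

\bibitem[Ghosal and van der Vaart(2007)]{GV07}
Ghosal, S. and van der Vaart, A.~W. (2007). Convergence rates of posterior
distributions for noniid observations. \emph{Ann. Statist.}, 35, 192--223.

\bibitem[Han(2017)]{Han17}
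Han, Q. (2017). Oracle posterior contraction rates under hierarchical priors.
arXiv:1704.07513.

\bibitem[Kleijn(2016)]{Kl16}
Kleijn, B.~J.~K. (2016). On the frequentist validity of Bayesian limits.
arXiv:1611.08444.

\bibitem[Le~Cam(1986)]{LC86}
Le~Cam, L. (1986). \emph{Asymptotic Methods in Statistical Decision Theory}.
Springer, New York.

\bibitem[Petrone et~al.(2014)]{PRS14}
Petrone, S., Rousseau, J. and Scricciolo, C. (2014). Bayes and empirical
Bayes: do they merge? \emph{Biometrika}, 101, 285--302.

\bibitem[Rousseau and Szab\'o(2017)]{RS17}
Rousseau, J. and Szab\'o, B. (2017). Asymptotic behaviour of the empirical
Bayes posteriors associated to maximum marginal likelihood estimator.
\emph{Ann. Statist.}, 45, 833--865. arXiv:1504.04814.

\bibitem[Scricciolo(2015)]{Sc15}
Scricciolo, C. (2015). Empirical Bayes conditional density estimation.
arXiv:1501.01847.

\bibitem[Walker(2004)]{Wa04}
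Walker, S. (2004). New approaches to Bayesian consistency.
\emph{Ann. Statist.}, 32, 2028--2043.

\bibitem[Zhang and Gao(2020)]{ZG20}
Zhang, F. and Gao, C. (2020). Convergence rates of empirical Bayes posterior
distributions: a variational perspective. arXiv:2009.03969.

\end{thebibliography}
\end{document}
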